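# An elementary proof that the Novikov–Veselov flows deform minimal Lagrangian tori in ℂP²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mironov proved that the Novikov–Veselov hierarchy deforms minimal Lagrangian tori in $\mathbb{CP}^2$, preserving their spectrum and conformal type. His proof uses Baker–Akhiezer functions and Prym theta functions. We give a short self-contained proof with no algebraic geometry. The deformation comes from ordinary differential equations on a sphere of band matrices, and each Novikov–Veselov operator is read off from one column of a matrix. No hypothesis on the spectral curve is needed.

## 1. The theorem

Write $z=x+iy$, $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. Fix a lattice $\Lambda\subset\mathbb C$. All functions are smooth, and a function is *periodic* if it is $\Lambda$-periodic. The Hermitian product on $\mathbb C^3$ is linear in its first argument.

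A conformal Lagrangian immersion $\mathbb C/\Lambda\to\mathbb{CP}^2$ with metric $2e^v|dz|^2$ has a horizontal lift $r:\mathbb C\to S^5$, unique up to a constant factor. Such immersions are therefore exactly the Hopf projections of the maps $r$ for which
$$r,\ e^{-v/2}r_z,\ e^{-v/2}r_{\bar z}\ \text{ are orthonormal},\qquad r(z+\gamma)=\chi(\gamma)r(z)\quad(\gamma\in\Lambda),\tag{1}$$
where $\chi$ is a unitary character. The horizontal part of $r_{z\bar z}$ is $r_{z\bar z}+e^vr$, and it projects to a nonzero multiple of the mean curvature vector. So the torus is minimal exactly when
$$Lr=0,\qquad L=\partial_x^2+\partial_y^2+4e^v=4(\partial\bar\partial+e^v).\tag{2}$$

For $\mu\in\operatorname{Hom}(\Lambda,\mathbb C^*)$, let $E_\mu$ be the space of Bloch functions with multiplier $\mu$. These are the solutions of $L\phi=0$ with $\phi(z+\gamma)=\mu(\gamma)\phi(z)$. The *spectrum* of the torus is the Floquet curve $\{\mu:E_\mu\neq0\}$, or its normalization when a Riemann surface is wanted.

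The $n$-th Novikov–Veselov equation ([2]; see also [4, §3]) is
$$\frac{\partial L}{\partial t_n}=[A_n,L]+B_nL,\qquad A_n=cP_n+\overline{cP_n},\qquad P_n=\partial^{2n+1}+\sum_{j=1}^{2n-1}u_{n,j}\,\partial^j .\tag{3}$$
The functions $u_{n,j}$ and the differential operator $B_n$ are among the unknowns. The constant $c\ne0$ is a normalization: usually $c=1$, while [1] takes $c=1+i$. We fix any $c\neq 0$. The time $t=(t_1,t_2,\dots)$ ranges over all real sequences with finitely many nonzero terms.

**Theorem.** *Let $r$ satisfy (1) and (2). There are $\tilde r(z,t)$ and $\tilde v(z,t)$, defined for all $t$ and equal to $r$ and $v$ at $t=0$, with the following properties.*

1. *For each $t$, the pair $\tilde r,\tilde v$ satisfies (1) and (2) with the same $\Lambda$ and $\chi$. Thus it defines a minimal Lagrangian torus of the same conformal type.*
2. *For each $n\ge1$, the operator $L=4(\partial\bar\partial+e^{\tilde v})$ satisfies (3), and $\partial_{t_n}\tilde r=A_n\tilde r$. The operators $A_n,B_n$ have periodic coefficients, and $B_n$ has order at most $2n-2$.*
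3. *For each $\mu$, $\dim E_\mu$ is independent of $t$. In particular, the spectrum is preserved.*

This contains Theorem 1 of Mironov [1], which assumes finite spectral genus $g>4$ and allows $B_n$ order $2n-1$. The commutator is printed there as $[L,A_n]$. The sign compatible with $\partial_{t_n}\tilde r=A_n\tilde r$ is the one in (3), as in [4, §3].

### Previous work

To my knowledge, [1] has the only earlier proof of this theorem, and Ma, Mironov and Zuo [4] quote the result from there. That proof represents the torus by Sharipov's spectral data [3] on a nonsingular trigonal curve with two involutions. It then uses the existence and uniqueness of the Baker–Akhiezer function, the reality and smoothness of its potential, and the Veselov–Novikov formula in Prym theta functions [2].

The first two flows have been written explicitly in terms of $v$ (see [5] and [4, §3]). McIntosh [6] obtains isospectral families of these tori by moving a line bundle along a Prym variety. Carpentier [7] constructs the hierarchy formally, computing modulo $L$.

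### What is new

The contribution is the proof, which replaces each piece of finite-gap theory by an elementary argument.

| Task | In [1] | Here |
|---|---|---|
| Construct smooth, real, global flows | Spectral data and Baker–Akhiezer functions | Polynomial ODEs on a sphere |
| Derive (3) | The Veselov–Novikov construction | Division by $L$ with remainder |
| Keep the torus closed | A theta-function formula | Uniqueness for linear ODEs |
| Keep the spectrum | Finite-gap spectral theory | Cayley–Hamilton and the same ODEs |

We use only two analytic facts. One is existence and uniqueness for ODEs, including compatible systems (Frobenius). The other is that a linear elliptic system on a compact torus has a finite-dimensional space of solutions. The proof covers every minimal Lagrangian torus and preserves the multiplicities $\dim E_\mu$ as well as the spectrum.

Several ingredients are classical, and we prove them in the form needed.

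- The link between Schrödinger operators and Toda chains goes back to Laplace and Darboux; see [8]. The symmetry $\dagger$ below is of the B type studied by Ueno and Takasaki [9].
- Lemma 2 is the finite-type theorem [13, Theorem 4.1]. We follow the method of Pinkall and Sterling [10], developed in [11, 12], with the formal diagonalization of Drinfeld and Sokolov [14].
- Lemma 3 is the Adler–Kostant–Symes argument, as used in [11].

The additional step is to read the scalar hierarchy (3), and the evolution of all Bloch functions, directly from these matrix flows. This is done in Lemma 1 and §5.

## 2. Band matrices and the moving frame

### Notation

A *band matrix* is a complex matrix $X=(X(i,j))_{i,j\in\mathbb Z}$ with finitely many nonzero diagonals and with $X(i+3,j+3)=X(i,j)$. Band matrices act on *columns*, which are finite sums $\sum w_je_j$. They act from the right on *rows* $\Phi=(\phi_j)_{j\in\mathbb Z}$, which are arbitrary sequences.

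The component $X_k$ of *degree* $k$ is the part of $X$ on the diagonal $i-j=k$, and $X_+=\sum_{k>0}X_k$. The shift $Se_j=e_{j+1}$ has degree 1, and $S^3$ commutes with every band matrix.

Let $X^*$ be the conjugate transpose; $X_k^*$ means $(X_k)^*$, and $X_+^*$ means $(X_+)^*$. Let $C$ be the antilinear involution with $Ce_j=(-1)^je_{-j}$. Put
$$X^\dagger=CX^*C,\qquad\text{that is,}\qquad X^\dagger(i,j)=(-1)^{i+j}X(-j,-i).$$
The involution $\dagger$ is linear, reverses products, preserves degrees and commutes with $*$. Also $S^\dagger=-S$. Hence the Lie algebra
$$\mathfrak g=\{X:X^\dagger=-X\}$$
is closed under $*$, taking components, odd powers, and multiplication by $S^{\pm6}$. Every $X\in\mathfrak g$ satisfies
$$X(0,0)=0,\qquad CXC=-X^*.\tag{4}$$

As a real vector space, $\mathfrak g=\mathfrak u\oplus\mathfrak b$. Here $\mathfrak u$ consists of the skew-Hermitian elements, and $\mathfrak b$ of the elements with $X_+=0$ and $X_0$ real. Both are subalgebras. The projection onto $\mathfrak u$ is
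$$\pi X=(X_++\tfrac12X_0)-(X_++\tfrac12X_0)^*.\tag{5}$$

**Definition.** A *Toda matrix* is a periodic map $U=U_1+U_0:\mathbb C\to\mathfrak g$, written $Ue_j=a_je_{j+1}+b_je_j$, such that all $a_j>0$ and the operators
$$\nabla=\partial+U,\qquad \bar\nabla=\bar\partial-U^*$$
commute. Its *chain* is the linear system for rows
$$\partial\Phi=\Phi U,\qquad\bar\partial\Phi=-\Phi U^*.\tag{6}$$

### The Toda matrix of a torus

Let $r$ satisfy (1) and (2). Differentiating the inner products in (1) gives
$$r_{zz}=v_zr_z-qe^{-v}r_{\bar z},\qquad q=-\langle r_{zz},r_{\bar z}\rangle .$$
The function $q$ is periodic, and $\bar\partial q=\langle(e^vr)_z,r_{\bar z}\rangle+\langle r_{zz},e^vr\rangle=0$. So $q$ is constant. If $q=0$, applying $\bar\partial$ to $r_{zz}=v_zr_z$ gives $v_{z\bar z}=-e^v$, which is impossible at a minimum of $v$. Thus we can set $\lambda=q/|q|$ and define a row $f$ of vectors by
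$$f_{-1}=-e^{-v/2}r_{\bar z},\qquad f_0=r,\qquad f_1=e^{-v/2}r_z,\qquad f_{j+3}=\lambda f_j .$$
Then $\partial f=fU$, where
$$(a_{-1},a_0,a_1)=(e^{v/2},\,e^{v/2},\,|q|e^{-v}),\qquad(b_{-1},b_0,b_1)=(-\tfrac12v_z,\,0,\,\tfrac12v_z).$$
We have $U\in\mathfrak g$ because $a_{-1-j}=a_j$ and $b_{-j}=-b_j$.

Any three consecutive $f_j$ form an orthonormal basis, so $\langle\bar\partial f_j,f_i\rangle=-\langle f_j,\partial f_i\rangle$ gives $\bar\partial f=-fU^*$. Equality of mixed derivatives now gives $f\,[\nabla,\bar\nabla]=0$. The matrix $[\nabla,\bar\nabla]$ is tridiagonal, so it vanishes. Hence $U$ is a Toda matrix with $a_0^2=e^v$, and $f$ solves its chain.

## 3. Columns are differential operators modulo $L$

Let $U$ be any Toda matrix, and put $L=4(\partial\bar\partial+a_0^2)$. Since $\nabla$ and $\bar\nabla$ commute, scalar differential operators $D$ act on columns of functions through $\partial\mapsto\nabla$, $\bar\partial\mapsto\bar\nabla$. We write this action as $D\cdot w$.

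**Lemma 1.**

(a) *Every column equals $D\cdot e_0$ for a unique $D$ without mixed derivatives. The combinations of $e_1,\dots,e_k$ correspond to the combinations of $\partial,\dots,\partial^k$.*

(b) *$D\cdot e_0=0$ if and only if $D=BL$ for some differential operator $B$.*

(c) *The map $\Phi\mapsto\phi_0$ is a bijection from solutions of (6) to solutions of $L\phi=0$.*

*Proof.* (a) By (4), $b_0=0$. By induction on $k\geq1$, the column $\nabla^ke_0$ is a combination of $e_1,\dots,e_k$ whose last coefficient vanishes nowhere. The same holds for $\bar\nabla^ke_0$ and $e_{-1},\dots,e_{-k}$. So these columns, together with $e_0$, form a basis over the smooth functions.

(b) The column $\bar\nabla\nabla e_0=\bar\nabla(a_0e_1)$ is $-a_0^2e_0$ plus a multiple of $e_1$. It equals $\nabla\bar\nabla e_0$, which has no $e_1$ term. Hence $L\cdot e_0=0$. By induction on the order, every operator has the form $BL+D'$ with $D'$ free of mixed derivatives. Now apply (a).

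(c) If $\Phi$ solves (6), then $\partial(\Phi w)=\Phi\nabla w$ and $\bar\partial(\Phi w)=\Phi\bar\nabla w$ for every column $w$. Therefore
$$\Phi\,(D\cdot e_0)=D\phi_0\quad\text{for all }D.\tag{7}$$
So $L\phi_0=0$, and $\phi_0$ determines $\Phi$ by (a).

Conversely, suppose $L\phi_0=0$. By (a) and (b), formula (7) defines a functional on columns that is linear over functions, that is, a row $\Phi$. Writing $e_j=D\cdot e_0$ and applying (7) to $\partial\circ D$ and $\bar\partial\circ D$ gives (6). ∎

## 4. Commuting flows on a sphere

Call a matrix function *parallel* if it commutes with $\nabla$ and $\bar\nabla$. If $Z$ is parallel, so are $Z^*$ and $Z^\dagger$. With $\delta=\partial+\operatorname{ad}U_0$ and $\bar\delta=\bar\partial-\operatorname{ad}U_0^*$, being parallel means
$$\delta Z_k=[Z_{k-1},U_1],\qquad\bar\delta Z_k=[U_1^*,Z_{k+1}]\qquad\text{for all }k.\tag{8}$$
The degree 1 part of $[\nabla,\bar\nabla]=0$ and its entrywise conjugate are
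$$\bar\delta U_1=0,\qquad\partial U_1=[U_0,U_1].\tag{9}$$
Thus $\partial\log a_j=b_{j+1}-b_j$, so $\kappa=(a_0a_1a_2)^{1/3}$ is constant.

**Lemma 2.** *For every Toda matrix $U$ there are an integer $m\ge0$ and a periodic parallel map $X:\mathbb C\to\mathfrak u$ such that*
$$S^{-6m}X=U_1+2U_0+(\text{terms of negative degree}).$$

*Proof.* *Step 1: a formal solution.* For now, allow formal series with infinitely many components of negative degree. Let $G_0=\operatorname{diag}(g_j)$, where $g_0=1$ and $g_{j+1}=a_jg_j/\kappa$. Then $g_{j+3}=g_j$ and $U_1G_0=\kappa G_0S$. We solve
$$G_z+UG=G\Bigl(\kappa S+\sum_{k\le0}h_kS^k\Bigr)$$
for $G=G_0+G_{-1}+\cdots$ and scalar functions $h_k$. Write $G_{k-1}=G_0\operatorname{diag}(\tau_j)S^{k-1}$. The equation in degree $k\le0$ prescribes the sequence
$$\kappa(\tau_{j-1}-\tau_j)-h_k\qquad(j\bmod 3)$$
in terms of the components already found. It has a unique solution with $\tau_0=0$. So $G$ exists and is periodic.

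The series $K=\kappa GSG^{-1}=U_1+\cdots$ commutes with $\nabla$, and $K^3=\kappa^3S^3$. The series $R=[\bar\nabla,K]$ also commutes with $\nabla$. If $R\ne0$, its top component $R_k$ therefore commutes with $U_1$. Then
$$0=[\bar\nabla,K^3]=RK^2+KRK+K^2R$$
has top component $3U_1^2R_k\ne0$, a contradiction. So $K$ is parallel. Replacing $K$ by $\frac12(K-K^\dagger)$, we obtain a periodic parallel series with components in $\mathfrak g$ and top component $U_1$.

*Step 2: truncation.* For a polynomial $p$, the series $Z=p(S^6)K$ is parallel. Since diagonal matrices commute, (8) and (9) give
$$\bar\partial\partial Z_0=\bar\delta[Z_{-1},U_1]=\bigl[[U_1^*,Z_0],U_1\bigr].$$
This is a linear elliptic system for $Z_0$ on $\mathbb C/\Lambda$. So the linear map $p\mapsto Z_0$ has finite rank, and $Z_0=0$ for some monic $p$. Let $m$ be its degree.

Each equation in (8) involves only two adjacent degrees. Since $Z_0=0$, the band matrix $Z_+$ is parallel by itself. So is $X=Z_+-Z_+^*\in\mathfrak u$.

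The parallel matrix $Y=S^{-6m}X$ has top component $U_1$. By (8) and (9),
$$[Y_0,U_1]=\delta U_1=[2U_0,U_1].$$
Thus the diagonal matrix $Y_0-2U_0$ commutes with $U_1$, so it is scalar. It vanishes by (4). ∎

**Lemma 3.** *Every Toda matrix $U(z)$ extends to a family of Toda matrices $U(z,t)$, defined for all $t$, with the following property. There is a periodic parallel $Y(z,t)\in\mathfrak g$ of the form*
$$Y=U_1+2U_0+(\text{terms of negative degree})$$
*such that the operators*
$$\nabla,\qquad\bar\nabla,\qquad\nabla_n=\partial_{t_n}+\pi(cY^{2n+1})\quad(n\ge1)$$
*all commute.*

*Proof.* Take $m$ and $X(z)$ from Lemma 2. Let $V$ be the finite-dimensional real space of elements of $\mathfrak u$ with no component of degree above $6m+1$. For $X\in V$, put $Y=S^{-6m}X$. Each expression $M=\alpha Y^{2n+1}\in\mathfrak g$, with $\alpha\in\mathbb C$ and $n\ge0$, defines a polynomial vector field
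$$\partial_MX=[X,\pi M]=[M-\pi M,X].\tag{10}$$
The first form lies in $\mathfrak u$ and the second has degree at most $6m+1$, so this is a vector field on $V$.

Let $\operatorname{tr}$ denote the sum of three consecutive diagonal entries. It vanishes on commutators, so (10) preserves the positive definite form $\operatorname{tr}X^*X=-\operatorname{tr}X^2$. Each flow stays on a sphere and hence exists for all time.

Two such expressions $M,N$ commute, and $\partial_MN=[N,\pi M]$. Therefore
$$\partial_M\pi N-\partial_N\pi M+[\pi M,\pi N]=\pi[M-\pi M,\,N-\pi N]=0,\tag{11}$$
because $\mathfrak u$ and $\mathfrak b$ are subalgebras. By the Jacobi identity, $[\partial_M,\partial_N]X$ is the commutator of $X$ with the left side of (11). So the flows commute.

For any $X\in V$, put $U=Y_1+\frac12Y_0$. For $X=X(z)$ this is the given Toda matrix. By (5),
$$\nabla+\bar\nabla=\partial_x+\pi Y,\qquad i(\nabla-\bar\nabla)=\partial_y+\pi(iY).$$
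So the statement that $X(z)$ is parallel means that it moves by $\partial_Y$ in $x$ and by $\partial_{iY}$ in $y$.

Define $X(z,t)$ by applying to $X(z)$ the flows of $M=cY^{2n+1}$ for the times $t_n$. It is periodic in $z$. Since the flows commute, it still moves by $\partial_Y$ and $\partial_{iY}$ in $x$ and $y$. So $Y(z,t)$ is parallel, and (11) says that $\nabla,\bar\nabla,\nabla_n$ commute.

Finally, the top component of (10) gives $\partial_MY_1=[(M-\pi M)_0,Y_1]$, where $(M-\pi M)_0$ is real and diagonal. Each $a_j$ thus obeys a real homogeneous linear ODE and stays positive. ∎

## 5. Proof of the theorem

Apply Lemma 3 to the Toda matrix of $r$. Define $\tilde v$ by $e^{\tilde v}=a_0(z,t)^2$, and put $L=4(\partial\bar\partial+e^{\tilde v})$.

**The Novikov–Veselov equations.** Let $k=2n+1$. By Lemma 1(a), there is a unique combination $P_n$ of $\partial,\dots,\partial^k$ with
$$P_n\cdot e_0=(Y^k)_+e_0 .$$
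Its coefficients are periodic. The column $(Y-\nabla)e_0$ involves only negative indices. The operators $Y$ and $\nabla$ commute, and each raises indices by at most one. Hence
$$(Y^k-\nabla^k)e_0=\sum_{j=0}^{k-1}Y^j\nabla^{k-1-j}(Y-\nabla)e_0$$
involves only indices at most $k-2$. So $P_n$ has the form required in (3).

By (4), $C\nabla C=\bar\nabla$, so $C(D\cdot e_0)=\bar D\cdot e_0$ for every $D$. With $M=cY^k$, formulas (4) and (5) now give
$$\nabla_ne_0=(\pi M)e_0=M_+e_0+CM_+e_0=A_n\cdot e_0,\qquad A_n=cP_n+\overline{cP_n}.\tag{12}$$
Apply $\nabla_n$ to the identity $L\cdot e_0=0$. Since $\nabla_n$ commutes with $\nabla$ and $\bar\nabla$, we get
$$\Bigl(\frac{\partial L}{\partial t_n}+LA_n\Bigr)\cdot e_0=0 .$$
By Lemma 1(b), the operator in parentheses equals $(A_n+B_n)L$ for some $B_n$. This is (3).

The operator $B_nL=\partial L/\partial t_n-[A_n,L]$ has periodic coefficients, and the form of $P_n$ shows that its order is at most $2n$. So $B_n$ has periodic coefficients and order at most $2n-2$.

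**Evolving solutions of the chain.** For a nonzero polynomial $p$, let $W_p$ be the space of rows with $\Phi\,p(S^3)=0$. This condition is a linear recurrence, so $W_p$ is finite-dimensional. It is invariant under every band matrix, because $S^3$ is central. By Lemma 3, the equations (6) together with
$$\partial_{t_n}\Phi=\Phi\,\pi(cY^{2n+1})\tag{13}$$
form a compatible system of linear ODEs in $W_p$. Hence a $W_p$-valued solution of (6) at one time extends uniquely to all times. By Lemma 1(c), (7) and (12), the extension satisfies
$$L\phi_0=0,\qquad\partial_{t_n}\phi_0=A_n\phi_0 .\tag{14}$$

The extension also keeps its multiplier. Indeed, the coefficients are periodic, so $\Phi(z+\gamma,t)-\mu(\gamma)\Phi(z,t)$ solves the same system. If it vanishes at one time, it vanishes at all times.

**The tori.** The three components of the frame $f$ of §2 take values in $W_p$ for $p(s)=s-\lambda$, and they have multiplier $\chi$. Extend them to all $t$ and put $\tilde r=f_0$.

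Since $f_{j+3}=\lambda f_j$, equation (13) for the $3\times3$ matrix $F=(f_{-1},f_0,f_1)$ reads $\partial_{t_n}F=F\hat T$, where
$$\hat T(i,j)=\sum_{l\in\mathbb Z}\lambda^l\,T(i+3l,j),\qquad T=\pi(cY^{2n+1}),\qquad i,j\in\{-1,0,1\}.$$
The matrix $\hat T$ is skew-Hermitian, because $T$ is and $|\lambda|=1$. So $F$ stays unitary. By (6) and $U\in\mathfrak g$,
$$\tilde r_z=e^{\tilde v/2}f_1,\qquad\tilde r_{\bar z}=-e^{\tilde v/2}f_{-1}.$$
Thus $\tilde r$ satisfies (1) with the same $\Lambda$ and $\chi$. By (14), $L\tilde r=0$ and $\partial_{t_n}\tilde r=A_n\tilde r$. This completes the proof of assertions 1 and 2.

**The spectrum.** Fix $\mu$ and two times $t,t'$. The space $E_\mu(t)$ is finite-dimensional by ellipticity. The bijection in Lemma 1(c) commutes with translations by $\Lambda$, so it identifies $E_\mu(t)$ with the space of solutions of (6) at time $t$ that have multiplier $\mu$.

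The map $\Phi\mapsto\Phi S^3$ preserves this space. Let $p$ be its characteristic polynomial there. By Cayley–Hamilton, all these solutions take values in $W_p$. Extending them from $t$ to $t'$ gives a linear map $E_\mu(t)\to E_\mu(t')$, which is injective by uniqueness. Exchanging $t$ and $t'$ shows that the two dimensions are equal. This proves assertion 3. ∎
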